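# Order and chaos in the logistic map under slow seasonal forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the logistic map with a parameter of long period $N$, allowing in the forcing a fixed periodic error of size $N^{-A}$ with $A$ arbitrarily large. Let $\Lambda$ be the average over one season of the Lyapunov exponents of the frozen maps. For $\Lambda\ne0$ we prove that, with probability tending to one, the infinite-time Lyapunov exponent of almost every orbit is arbitrarily close to $\Lambda$. If $\Lambda<0$ the motion is stable and periodic. If $\Lambda>0$ it is chaotic, and yet an arbitrarily small change of the mean parameter produces a superstable cycle. In the Lyapunov diagram, the boundary between order and chaos therefore asymptotically fills the region $\Lambda>0$ and has box counting dimension exactly two. An example shows that the formula for the exponent can fail without the small error.

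## I. Introduction

At a fixed parameter, the way in which order and chaos share the logistic family is well understood. Stable cycles occur on an open dense set [1], chaos has positive measure [2], and almost every parameter is of one of these two types [3,4]. Much less is known when the parameter is carried slowly back and forth through periodic windows and chaotic bands.

Juárez, Kantz, Martínez, Ramos and Rechtman [5] studied this situation for a quartic map, and named the logistic map as an alternative. They found a region of the Lyapunov diagram [6] where both signs of the exponent are finely mixed. Counting $\epsilon$-uncertain points, they estimated the dimension of the boundary as $D_0\approx1.985$ for $N=100$, and as about 2 for longer periods. They inferred that periodic parameters are densely embedded among chaotic ones. This evidence is numerical, and it gives no rule for locating the mixed region.

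The closest rigorous results are of three kinds. Parameter exclusion gives chaos with positive measure near a given chaotic map [7–9] or near a tangent bifurcation [10], and with asymptotically full measure for strongly expanding circle maps with a fixed number of critical points [11]. Quasistatic ergodic theorems describe a single slow sweep through expanding or intermittent maps, which have no critical points or periodic windows [12]. Finally, positive exponents are known for certain circle maps with noise drawn afresh at each step [13].

These results do not cover seasonal forcing. The stroboscopic map has $N$ critical orbits, and laminar phases contract by factors exponential in $N$. Moreover, the same forcing returns in every season, so no new randomness is supplied as time tends to infinity.

We determine the Lyapunov diagram for large $N$, with the infinite-time limit taken first. This proves the dense embedding proposed in Ref. [5] and identifies where it occurs. We use the logistic map because the proof needs a classification of almost all frozen parameters. The quartic map is not treated.

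## II. Logistic map with a seasonal parameter

Put $h(x)=x(1-x)$ and consider

$$x_{n+1}=\mu_nh(x_n),\qquad \mu_n=a_0+g(n/N)+\sigma\xi_n,\qquad \sigma=N^{-A}.\tag{1}$$

Here $g$ is Lipschitz with period one and $A\ge1$ is fixed. The numbers $\xi_0,\dots,\xi_{N-1}$ are drawn once, independently and uniformly from $[-1,1]$, and $\xi_{n+N}=\xi_n$.

The system is thus deterministic and exactly periodic. One may think of $\sigma\xi_n$ as errors in a stored table of parameters. Their trigonometric interpolant changes $g$ by $O(N^{r+1-A})$ in the $C^r$ norm. We denote by $F$ the stroboscopic map, the composition of $N$ consecutive steps.

Let $\lambda(a)$ be the Lyapunov exponent of Lebesgue almost every orbit of the frozen map $f_a=ah$, and define

$$\Lambda=\int_0^1\lambda\big(a_0+g(\phi)\big)\,d\phi .\tag{2}$$

By Lemma 1 below, the integral converges for almost every $a_0$. We take $a_0$ uniformly from a compact interval on which $1<a_0+g<4$.

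**Theorem.** *For every $\varepsilon>0$, the following statements hold with probability tending to one as $N\to\infty$.*

*(a) If $\Lambda\neq0$, then for almost every $x_0$ all limit points of $n^{-1}\log|\partial x_n/\partial x_0|$, as $n\to\infty$, lie within $\varepsilon$ of $\Lambda$.*

*(b) If $\Lambda<0$, then all critical points of $F$, and almost every orbit, converge to stable cycles.*

*(c) If $\Lambda>0$, then the derivative grows exponentially along every critical orbit (the Collet–Eckmann condition). The map $F$ has no stable or neutral cycle, and it has an absolutely continuous invariant probability measure.*

*(d) If $\Lambda>0$, then $a_0$ is a limit of values for which Eq. (1), with the same $N$ and $\xi$, has a superstable cycle.*

For $g=a_1\cos2\pi\phi$, the control parameters range over the triangle $a_1>0$, $1<a_0\pm a_1<4$. Fix $\xi$. Call a point of the triangle *stable* if there is a stable cycle, and *chaotic* if there is none and almost every orbit has a positive lower exponent. Let $\partial_N$ be the set of points having both types in every neighborhood, that is, the points which are $\epsilon$-uncertain for every $\epsilon$.

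**Corollary.** *The region $\{\Lambda>0\}$ has positive area. The areas of*

$$\{\Lambda>0\}\setminus\partial_N,\qquad \{\Lambda<0\}\cap\partial_N,\qquad \{\Lambda>0\}\cap\{\text{stable}\}$$

*tend to zero in probability. Hence, with probability tending to one, $\partial_N$ has positive area and $D_0=2$.*

Indeed, $\Lambda\to\lambda(a_0)$ locally in $L^1$ as $a_1\to0$, and $\lambda>0$ on a set of positive measure [2]. This gives the first assertion. The others follow by integrating the theorem over $a_1$, since stability is an open condition. By Ref. [1], every such sweep with $\Lambda>0$ crosses infinitely many periodic windows.

Sections III–VII prove the theorem.

## III. Frozen maps and nearby orbits

All parameters lie in a compact interval $\mathcal A\subset(1,4)$. Fix $\beta<1/4$ so small that $I=[\beta,1-\beta]$ is invariant for all these parameters and absorbs every orbit in $(0,1)$. On $I$ we have $h\ge h_0:=h(\beta)$. Lebesgue measure is written $|\cdot|$.

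When an orbit starts at a time $k$, we number its points and parameters from that time. We put

$$d_j=|x_j-\tfrac12|,\qquad D_n=\prod_{j<n}\mu_j(1-2x_j),\qquad S_n=\log|D_n| .$$

Always $S_{n+1}-S_n\le\log4$. The *itinerary* of length $n$ is the list of signs of $x_j-\frac12$ for $j<n$. The *critical orbit born at time $k$* starts at $\mu_{k-1}/4$, and we call $j$ its age. For a critical orbit we set $x_{-1}=\frac12$ and

$$\nu=\sum_{j\ge0}\frac{h(x_{j-1})}{D_j}.\tag{3}$$

We use the following published results.

**F1.** Almost every $a$ is *regular* or *stochastic*. In the first case $f_a$ has a stable cycle that is not superstable. In the second case $\lambda(a)>0$, and $S_n/n\to\lambda(a)$ also along the critical orbit (Refs. [3,4] and Corollary 1.1 of Ref. [14]).

**F2.** For almost every stochastic $a$ and every $\varepsilon>0$, the measure of $\{|S_n-n\lambda(a)|>\varepsilon n\}$ decays exponentially (Theorem 1.2 of Ref. [15]). For a renormalizable map one applies that theorem to the last renormalization, whose domain is entered with exponential tails and bounded distortion.

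**F3.** For stochastic $a$, the sum $\nu$ is nonzero [16].

**F4.** For our maps, which have negative Schwarzian derivative, every stable or neutral cycle attracts a critical point. If all critical points converge to stable cycles, the points not attracted to these cycles form a uniformly expanding set of measure zero [17].

Let $\lambda^-(a)$ be minus the exponent of the stable cycle of $f_a$ if there is one, and zero otherwise. Part (ii) of the next lemma adapts an inequality of Denker, Przytycki and Urbański [18].

**Lemma 1.** *(i) $\lambda^-\in L^2(\mathcal A)$.*

*(ii) Let $x_0,\dots,x_n$ be an orbit of $f_a$ and put $r_j=\log(1/d_j)$. The sum of the $r_j$, with one largest term omitted, is at most $Qn$, where $Q=4+\lambda^-(a)$.*

*Proof.* (i) Use the parameter $a/2-a^2/4$ of the conjugate map $z^2+\text{const}$. On each hyperbolic component the multiplier has a univalent inverse $\psi$ defined on the unit disk [19]. By Koebe's distortion theorem, $|\psi'|\le C|W|$ on $[-\frac12,\frac12]$, where $W$ is the real section of the component. The square of the logarithm of the modulus of the multiplier therefore has integral at most $C|W|$ over $W$. Now sum over the disjoint intervals $W$.

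(ii) Take a shortest counterexample. Its two largest terms are at the ends, since otherwise splitting at one of them gives a shorter counterexample. With $r=\min(r_0,r_n)$ we have $r+\sum_{0<l<n}r_l>Qn$. Minimality gives $\sum_{j\le l<n}r_l\le Q(n-j)$ for $j\ge1$. Thus

$$r+\sum_{0<l<j}r_l>Qj\qquad(1\le j\le n).$$

Let $B$ be the ball of radius $2e^{-r}$ about $\frac12$ in $[0,1]$. Induction on $j$ gives $|(f_a^j)'|\le(16e^{-Q})^j$ on $B$. Indeed, this bound keeps $f_a^j(B)$ within $e^{-r}$ of $x_j$, where for $0<j<n$ the slope is at most $16d_j$.

It follows that $f_a^n(B)\subset B$. There is then a stable cycle with exponent at most $\log16-Q<-\lambda^-(a)$, which is impossible. ∎

For two orbits with parameters $\mu_j$ and $\mu_j'$ we have the identity

$$x_{j+1}-x'_{j+1}=q_j(x_j-x_j')+b_j(\mu_j-\mu_j'),\tag{4}$$

where $q_j=\frac12(\mu_j+\mu'_j)(1-x_j-x'_j)$ and $b_j=\frac12[h(x_j)+h(x_j')]$. If the itineraries agree, $|q_j|$ is at least the geometric mean of the two absolute slopes. For equal parameters and equal itineraries this gives

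$$|x_n-x_n'|\ge|x_0-x_0'|\,e^{(S_n+S_n')/2}.\tag{5}$$

**Lemma 2.** *Suppose $|x_0-x_0'|\le\zeta$ and $|\mu_j-\mu_j'|\le\zeta'$. Put*

$$u_j=\zeta e^{S_j}+\zeta'\sum_{i=1}^je^{S_j-S_i},\qquad \gamma=\sum_{j<n}\Big(\frac{u_j}{d_j}+\zeta'\Big).$$

*If $\gamma\le1/10$, the itineraries of length $n$ agree. For $j\le n$ we have $|x_j-x_j'|\le2u_j$, and both $S_j'$ and $\log|q_0\cdots q_{j-1}|$ are within $3\gamma$ of $S_j$.*

*Proof.* This is the standard distortion induction. While $|x_i-x_i'|\le2u_i$, the ratio of $|q_i|$ to the reference slope is at most $(1+\zeta')(1+u_i/d_i)$. Products in Eq. (4) are therefore enlarged by at most $e^\gamma<2$, which continues the induction. The logarithms of $|q_i|$ and of the perturbed slope differ from that of the reference slope by at most $3(u_i/d_i+\zeta')$. ∎

We also need the real Koebe principle [17]. Let $W$ be the maximal interval around $x_0$ on which the $n$-step map is monotone. Each endpoint of its image is either 0 or a point of a critical orbit born during those $n$ steps. Let $\rho$ be the distance from $x_n$ to the nearer endpoint.

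On the preimage in $W$ of the $\rho/2$-neighborhood of $x_n$, the quantity $S_n$ varies by at most $\log9$. This preimage contains the ball of radius $\rho e^{-S_n}/18$ about $x_0$. In particular,

$$\rho\le9e^{S_n}.\tag{6}$$

## IV. From finite to infinite times

The next lemma extends control over a time of order $M$ to all times. It uses the binding and exclusion ideas of Benedicks and Carleson [7], but allows contracting phases of length comparable to $M$. We shall apply it twice, with $M$ of order $\log N$ and with $M=N$.

**Lemma 3.** *Let $0<\Lambda_0\le1$, $C_0\ge1$ and $0<\varepsilon\le\Lambda_0/100$. Put $R=100(C_0+1)$ and $K_0=\lceil4R/\Lambda_0\rceil$. For every $c>0$ there are $\delta\in(0,\varepsilon)$, an integer $K>K_0$ and $c'>0$ such that the following holds for all large $M$.*

*Let $\mu_n(t)=\mu_n(0)+t\chi_n\in\mathcal A$, where $\chi_n\in\{0,1\}$ and $t$ ranges over an interval of length at most 3. Let $\ell_n$ be real numbers with $|\ell_n|\le\delta M$. Suppose that these sequences have a common period at most $M^3$, and that for some $\Lambda\in[\Lambda_0,2]$ the sums $\mathcal L_k(m)=\ell_k+\dots+\ell_{k+m-1}$ satisfy*

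$$|\mathcal L_k(m)-\Lambda m|\le C_0M.$$

*Let $E$ be a measurable set of values of $t$ on which, for every starting time $k$:*

- *(H1) $|\{x\in I:|S_m-\mathcal L_k(m)|>\varepsilon M/8\}|\le e^{-cM}$ for $M\le m\le K_0M$.*
- *(H2) The critical orbit satisfies $|S_m-\mathcal L_k(m)|\le\delta M$ for $m\le KM$.*
- *(H3) If the critical orbits for $t,t'\in E$ have the same itinerary of length $n\ge KM$, and $S_m,S_m'\ge\Lambda m/2$ for $KM\le m\le n$, then*
$$|x_n-x_n'|\ge e^{-2M}|t-t'|e^{(S_n+S'_n)/2}.$$

*Then, outside a subset of $E$ of measure at most $e^{-M}$, for every starting time:*

- *(C1) The critical orbit satisfies $|S_n-\Lambda n|\le\varepsilon n$ for all $n\ge KM$.*
- *(C2) The critical orbit satisfies $\liminf_n\sum_{j<n}e^{S_j-S_n}/d_j<\infty$.*
- *(C3) $|\{x\in I:|S_n-\Lambda n|>\varepsilon n\}|\le e^{-c'n}$ for all $n\ge KM$.*

*Proof.* Set

$$\theta=\min\Big(\frac{c}{5K_0},\frac{\Lambda_0}{200}\Big),\qquad\alpha=\frac{\varepsilon\Lambda_0}{20},\qquad\delta=\min\Big(\frac{\theta\varepsilon}{100},\frac\alpha{14}\Big).$$

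We take $K$ large in terms of these constants, and then $M$ large. By (H2), critical orbits satisfy

$$d_j\ge e^{-4\delta M}\qquad(j<KM).\tag{7}$$

We cut orbits into consecutive *stages* of two kinds. In describing a stage we measure time from its beginning.

*Deep stages.* Suppose that $d_j<e^{-RM}$ for some $j<M$. Take the first such $j$ and put

$$r=\log(1/d_j),\qquad p=\Big\lfloor\frac{3r}{2\Lambda}\Big\rfloor,\qquad m=j+1+p.$$

The stage has length $m$, and $RM\le r\le\Lambda m\le2r$. At time $j$, Eq. (7) gives $\rho\ge e^{-4\delta M}/2$. Hence Eq. (6) gives

$$S_j\ge-M.\tag{8}$$

The point $x_{j+1}$ is within $4e^{-2r}$ of the critical orbit $z$ born at that time. Assume that along $z$

$$|S_l-\Lambda l|\le\varepsilon l+(C_0+1)M\qquad(l\le p).\tag{9}$$

Then $z$ stays at distance at least $\exp[-2\varepsilon p-2(C_0+1)M-3]$ from $\frac12$ for $p$ steps. In Lemma 2 we have

$$\gamma\le4p\,e^{-2r+\Lambda p+3\varepsilon p+3(C_0+1)M+3}\le4p\,e^{-0.4r}.$$

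So the orbit follows the itinerary of $z$ until the stage ends, and

$$S_m\ge-M-r+(\Lambda-\varepsilon)p-(C_0+1)M-1\ge0.4r\ge\Lambda m/5.\tag{10}$$

*Shallow stages.* Suppose that $d_j\ge e^{-RM}$ for all $j<M$, and consider $\rho$ at time $M$. If $\rho\ge e^{-5\delta M}$, take $m=M$.

Otherwise the nearer endpoint belongs to a critical orbit $z$ born at a time $j+1\le M$. The initial distance to $z$ is at least $e^{-2RM}$, and up to time $M$ each $|q_l|$ is at least half the slope along $z$. Hence $\rho\ge e^{-(2R+C_0+2)M}$.

Let $m>M$ be the first time at which $\rho$, multiplied by the absolute derivative along $z$ from $M$ to $m$, reaches $e^{-5\delta M}$. By (H2), $m\le K_0M$. By Eq. (7), Lemma 2 applies from time $M$ to time $m$ on the $2\rho$-neighborhood of $z$, with $\gamma\le2K_0Me^{-\delta M}$.

In both cases the Koebe principle now yields a ball in $[0,1]$ about the initial point, of radius

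$$e^{-6\delta M-S_m},\tag{11}$$

on which the itinerary of length $m$ is constant and $S_m$ varies by at most 3. In particular $S_m\ge-M$ on this ball.

For either kind of stage we have $m\ge M$ and $S_m\ge-M$. Since slopes are at most 4, it follows that within the stage

$$-3m\le S_j\le2m,\qquad d_j\ge e^{-3m}.\tag{12}$$

Put $s=\lfloor S_m\rfloor$, and let $\mathcal L$ be the sum of the $\ell_n$ over the stage. Define its *cost* as $\kappa=|s-\mathcal L|+1$ if it is shallow and $\kappa=10m$ if it is deep. A shallow stage has $|S_m-\mathcal L|\le\kappa\le5K_0M$. A deep stage has $|S_m-\mathcal L|\le3m$.

*Exclusion rule.* Divide each critical orbit into stages from age $KM$ on. It *fails at $n$* if a stage starts at age $n$ and either

- (i) the preceding stages have total cost greater than $\varepsilon n/4$, or
- (ii) the new stage is deep with $r>\alpha n$.

Let $E_n$ consist of the $t\in E$ for which no critical orbit fails before age $n$. We claim that on $E_n$, (C1) holds up to age $n$ and Eq. (9) holds for all stages starting before $n$.

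At $n=KM$ this follows from (H2). A stage starting at $n$ without failure has $m\le\varepsilon n/10$, so Eq. (9) follows from (H2) and the induction hypothesis. At each age $l$ in that stage,

$$|S_l-\Lambda l|\le(C_0+1)M+\varepsilon n/4+5m\le\varepsilon n.\tag{13}$$

This proves the claim.

*Counting.* The *record* of a stage consists of its kind, $m$, $s$ and itinerary. The *history* of a critical orbit consists of its first $KM$ signs and its successive records.

By (H2), Eq. (7) and Lemma 2, points of $E$ within $e^{-\Lambda KM-(C_0+1)M}$ of each other give the same first $KM$ signs. There are thus at most $e^{\Lambda KM+(C_0+2)M}$ initial itineraries. To each we assign $s=\Lambda KM-(C_0+1)M$, which is a lower bound for $S_{KM}$.

Fix a birth time, and consider the $t\in E_n$ with a given history up to a stage boundary $n'<n$. By (H3), they differ by at most $e^{2M-\Lambda n'/2}$. Choose one of them, $t_0$. We count the possible next records.

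For a deep stage we have $p\le\varepsilon n'/10$. By Eq. (9) and Lemma 2, the first $p$ signs of $z$ are then the same as at $t_0$. So each length $m$ admits at most $M2^M$ itineraries. Since $\Lambda m\ge200M$, Eq. (10) shows that the sum of $e^{-s+\theta\kappa}$ over deep records is at most

$$\sum_{m\ge M}6m\,e^{-\Lambda m/10}\le\tfrac12 .$$

For a shallow stage, Eq. (12) holds throughout the ball (11). By Lemma 2, replacing $t$ by $t_0$ preserves the itinerary on this ball and changes $S_m$ by at most 1.

For given $m$ and $s$, different itineraries therefore have disjoint balls, each meeting $I$ in length at least $e^{-6\delta M-s-1}$. Their number is at most $e^{s+1+6\delta M}$. If $\kappa>\varepsilon M/8+6$, these intersections lie in the exceptional set of (H1) for $t_0$, and the count gains a factor $e^{-cM}\le e^{-\theta\kappa}$.

There are $O(M^2)$ shallow pairs $(m,s)$. Combining both kinds of stage, we obtain for $\vartheta=0$ and for $\vartheta=\theta$

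$$\sum_{\text{next records}}e^{-s+\vartheta\kappa-(7\delta+\vartheta\varepsilon/8)m}\le1 .$$

Iterating, and summing over the number of stages, gives

$$\sum_{\text{histories ending at }n}e^{-\sum s+\vartheta\sum\kappa}\le(n+1)\,e^{(2C_0+3)M+(7\delta+\vartheta\varepsilon/8)n}.\tag{14}$$

*Excluded measure.* By (H3), the parameters with a given history form a set of diameter at most $e^{2M-\sum s}$. Failures of type (i) are therefore bounded by Eq. (14) with $\vartheta=\theta$.

For type (ii), specify also $j$ and the next $j$ signs, in at most $M2^M$ ways. Equation (8) gives $S_{n+j}\ge S_n-M$. At intermediate ages $S_l\ge S_n-3M\ge\Lambda l/2$, so (H3) applies at age $n+j$. Since $x_{n+j}$ is within $e^{-\alpha n}$ of $\frac12$, the diameter is at most $2e^{3M-\sum s-\alpha n}$. We then use Eq. (14) with $\vartheta=0$.

Thus one critical orbit fails at $n$ on a subset of $E_n$ of measure at most

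$$(n+1)\,e^{(2C_0+8)M}\big(e^{-\theta\varepsilon n/20}+e^{-\alpha n/2}\big).\tag{15}$$

For large $K$, the sum over $n\ge KM$ and over at most $M^3$ birth times is below $e^{-M}$. This proves (C1).

*Proof of (C2).* On an orbit that never fails, the quantity $\Lambda n/2-\sum\kappa$ tends to infinity along stage boundaries. Take a boundary $n$ at which it exceeds all its earlier values. The total cost between any earlier boundary $n'$ and $n$ is then at most $\Lambda(n-n')/2$.

If $j$ lies in the stage starting at $n'$, Eq. (12) gives $S_j-\log d_j\le S_{n'}+5m$. For a deep stage the cost covers both $5m$ and $|S_m-\mathcal L|$. Hence in all cases

$$S_j-\log d_j-S_n\le(5K_0+C_0)M-\Lambda(n-j)/2 .$$

The terms with $j<KM$ tend to zero, and (C2) follows.

*Proof of (C3).* Fix a surviving $t$, so that Eq. (9) holds at all ages. Divide the orbit of any $x\in I$ into stages from time zero, ignoring the countably many orbits that hit $\frac12$. The count (14) remains valid, and Eq. (5) replaces (H3).

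Let $n'\le n$ be the last stage boundary. As in Eq. (13), a deviation greater than $\varepsilon n$ requires either a total cost above $\varepsilon n/4$ before $n'$, or a deep stage at $n'$ with $r>\alpha n$. Summing over $n'$ bounds the measure by $n+1$ times (15). For large $K$ this is at most $e^{-c'n}$. ∎

## V. Effect of small errors during one season

Put $L=\lceil\log N\rceil^2$. For an orbit segment define

$$X=\sum_j\big[\log(1/d_j)-(A+1)\log N\big]^+ .$$

This quantity records only extremely close approaches to the critical point.

Suppose that the parameters along a segment of length $m$ stay within $N^{-3/4}$ of $a$. Then

$$\sum_{j<m}|S_{j+1}-S_j|\le C_A\big(1+\lambda^-(a)\big)(m+\log N)+X,\tag{16}$$

where $C_A$ depends only on $A$.

To see this, cut the segment into pieces of length at most $M_0=\lfloor(\log N)/10\rfloor$. On each piece the orbit stays within $4^{M_0}N^{-3/4}\le e^{-M_0}$ of a frozen orbit. Lemma 1(ii) bounds the sum of $\min[\log(1/d_j),M_0]$ over the piece by $(Q+2)M_0$. Raising the cutoff to $(A+1)\log N$ costs a factor depending only on $A$, and Eq. (16) follows.

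**Lemma 4.** *Fix a compact interval in the interior of $\mathcal A$. For $\varepsilon,\eta>0$ there is $c>0$ with the following property. For large $N$ and any $v_1,\dots,v_L$ with $|v_i|\le N^{-3/4}$, the maps with parameters $a+v_i$ satisfy*

$$|\{x\in I:|S_L-\lambda(a)L|>\varepsilon L+X\}|\le e^{-cL}\tag{17}$$

*for all $a$ in that interval outside a set of measure at most $\eta$.*

*Proof.* We treat the two cases of F1 separately.

*Regular parameters.* Choose a small open trapping neighborhood $U$ of the stable cycle. For small perturbations, an orbit that has entered $U$ stays there and accumulates $S$ at a rate within $\varepsilon/2$ of $\lambda(a)$, up to an additive constant.

The set $Y$ of points of $I$ whose frozen orbits avoid $U$ is expanding. By Lemma 2, each $y\in Y$ has a neighborhood of length at least a constant times $e^{-S_n(y)}$ that shares its itinerary and stays near $Y$ for $n$ steps. By F4, the measure of all points staying near $Y$ for $n$ steps tends to zero. Hence, for some $n_1$,

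$$\sum_{\text{itineraries }w\text{ of length }n_1}\ \sup_{y\in Y\cap w}e^{-S_{n_1}(y)}\le\tfrac14 .$$

By compactness there is $n_2$ such that any slightly perturbed orbit avoiding $U$ for $n_2$ steps starts very near $Y$. For $n_1$ steps it then has the itinerary of a point of $Y$ and at least half its derivative. By Eq. (5), the points avoiding $U$ for $qn_1+n_2$ steps have measure at most $2^{-q}$.

So, for any $\varepsilon'>0$, all points outside an exponentially small set enter $U$ within $\varepsilon'L$ steps. Bounding this initial part by Eq. (16), with $\varepsilon'$ small, gives Eq. (17). These choices remain valid near $a$. They are therefore uniform on a compact set containing all regular parameters but measure $\eta/2$.

*Stochastic parameters.* After discarding a small measure we have $\lambda(a)\ge\Lambda_0$ for some $\Lambda_0\in(0,1]$. Decrease $\varepsilon$ if necessary and take $K_0$ from Lemma 3, with $C_0=1$. By F1–F3 and Egorov's theorem, we may discard a further small measure so that, uniformly on the remaining set:

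- F2 holds at tolerance $\varepsilon/(20K_0)$ with some rate $c$;
- on the critical orbit, $S_j/j\to\lambda(a)$ and $S_j\ge\Lambda_0j/2-C$;
- $|\nu|\ge\nu_0>0$.

The total discarded measure can be kept below $\eta/4$. Take $K$ and $\delta$ from Lemma 3. Split the remaining set into finitely many sets $E$ of small diameter, on each of which $\lambda$ is within $\min[\varepsilon/(20K_0),\delta/(2K)]$ of a constant $\Lambda$.

Extend $v_i$ periodically and put $t=a$, $\chi_n=1$, $\ell_n=\Lambda$ and $M=\lfloor(\log N)/(10K)\rfloor$. Then $L\le M^3$ for large $N$.

A frozen orbit with $S_m\ge-C$ has $d_j\ge e^{-2m-C'}$ for $j<m$. If $m\le KM$, Lemma 2 compares it with the perturbed orbit with $\gamma=O(M^2N^{-3/4}e^{4KM})\to0$. This gives (H1) and (H2).

For (H3), Eq. (4) gives

$$x_n-x_n'=(t-t')\,q_0\cdots q_{n-1}\Big(\frac14+\sum_{j<n}\frac{b_j}{q_0\cdots q_j}\Big).\tag{18}$$

Under the assumptions of (H3), the terms of the sum are uniformly $O(e^{-\Lambda_0j/2})$. Any fixed number of them are close to the corresponding terms of $\nu$ when $E$ is small and $N$ is large. The bracket therefore has modulus at least $\nu_0/2\ge e^{-2M}$, which proves (H3).

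Now (C3) with $n=L$ gives Eq. (17), with $2\varepsilon$ in place of $\varepsilon$. The further excluded measure tends to zero. ∎

We return to Eq. (1) and put

$$\ell_n=\int_n^{n+1}\lambda\big(a_0+g(u/N)\big)du,\qquad \Delta_k(x,m)=\max_{l\le m}|S_l-\mathcal L_k(l)|,$$

where the orbit starts from $x$ at time $k$. Note that $\mathcal L_k(N)=\Lambda N$.

We call a family of events indexed by $N$, $k$ and $y\in I$ *exponentially unlikely* if, for every $\eta>0$, there are $c>0$ and events $\Omega_N$ not depending on $k$ or $y$ such that, for large $N$,

$$\mathbb P(\Omega_N)\ge1-\eta,\qquad\mathbb P(\Omega_N\cap\text{event})\le e^{-cN}.$$

**Lemma 5.** *For every $\varepsilon>0$, the events $\Delta_k(\mu_{k-1}h(y),N)>\varepsilon N$ are exponentially unlikely.*

*Proof.* Each of the first $N$ points of this orbit involves a new $\xi_n$. Given $a_0$ and the past, its density is at most $C/\sigma$. Each term $X_j$ of $X$ therefore has conditional mean $\mathbb E\,e^{X_j/2}\le1+C/N$. Over the whole season,

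$$\mathbb P(X>\varepsilon N)\le Ce^{-\varepsilon N/2}.\tag{19}$$

Divide the period into $B=\lfloor N/(L+1)\rfloor$ blocks of length $L+1$ and one remainder. Let $a^{(b)}$ be the value of $a_0+g$ at the start of block $b$, and put $\lambda_b=\lambda(a^{(b)})$. Call a block *good* if its last $L$ maps satisfy Eq. (17) with $a=a^{(b)}$. This does not depend on the first $\xi_n$ of any block.

Let $\Omega_N$ be the event on which at most $\varepsilon_1B$ blocks are not good and

$$\sum_b(1+\lambda_b^-)^2\le C_\eta B,\qquad\sum_b\sum_{n\in b}|\ell_n-\lambda_b|\le\varepsilon N,$$

with the remainder included in the sums.

Choose $C_\eta$ by Lemma 1(i) and Markov's inequality. The second sum has mean $o(N)$, because translation is continuous in $L^1$. Next choose $\varepsilon_1$ so that $C_A\sqrt{\varepsilon_1C_\eta}$ is much smaller than $\varepsilon$. Finally apply Lemma 4 with an exceptional measure much smaller than $\eta\varepsilon_1$. Then $\mathbb P(\Omega_N)\ge1-\eta$.

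Condition on $a_0$ and on all the $\xi_n$ except the first one of each block. Set aside the block containing $k-1$ modulo $N$. In every other block, the first step produces a point whose density, given the past, is at most $C/\sigma$.

In a good block, this point falls in the exceptional set of Eq. (17) with conditional probability at most $CN^Ae^{-cL}\le e^{-cL/2}$. The probability that this happens in more than $\varepsilon_1B$ blocks is at most $2^Be^{-c\varepsilon_1BL/2}$, which is exponentially small in $N$.

Suppose that it does not happen, and that $X\le\varepsilon N$. For any $l\le N$, at most $3\varepsilon_1B$ blocks are not good, exceptional, set aside or incomplete. By Eq. (16) and the Cauchy–Schwarz inequality, they contribute at most $\varepsilon N$ to the deviation, apart from $X$. The other blocks contribute at most $\varepsilon N+o(N)$, again apart from $X$. Adding $X$ and the error in replacing $\lambda_b$ by $\ell_n$ gives $\Delta_k\le5\varepsilon N$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

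Outside an exponentially small set of initial points, the first step contributes at most $\varepsilon N$ to the deviation. Fubini's theorem, Markov's inequality and a sum over $k$ therefore give the following consequence, so far with $K=1$. For every $\varepsilon,\eta>0$ there is $c>0$ such that, for large $N$ and with probability at least $1-\eta$, for all $k$,

$$|\{x\in I:\Delta_k(x,KN)>\varepsilon N\}|\le e^{-cN},\qquad\Delta_k(\mu_{k-1}/4,KN)\le\varepsilon N.\tag{20}$$

## VI. The stroboscopic map

After discarding an arbitrarily small measure from $\{\Lambda\ne0\}$, we may assume that

$$|\Lambda|\ge\Lambda_0,\qquad|\mathcal L_k(m)-\Lambda m|\le C_0N,\qquad\max_n|\ell_n|=o(N),$$

uniformly in $a_0$. We take $\varepsilon\le\Lambda_0/100$.

Choose a phase $k_*$ maximizing the periodic function $k\mapsto\mathcal L_0(k)-\Lambda k$. Then $\mathcal L_{k_*}(m)\le\Lambda m$ for all $m\ge0$. Let $F$ start at this phase. We condition on $a_0$ and on all parameters except the last one,

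$$t=\mu_{k_*-1},$$

which is uniform on an interval of length $2\sigma$.

Define $\mathcal B(\varepsilon)=\{x\in I:\Delta_{k_*}(x,N)>\varepsilon N\}$, evaluated with $t$ at the center of its interval. This convention changes only $S_N$, by $O(\sigma)$, and makes the set independent of $t$. By Eq. (20), its measure is exponentially small with probability as close to one as we wish.

For $x\notin\mathcal B(\varepsilon)$ we have $d_j\ge e^{-3\varepsilon N}$ and $S_j\le(\Lambda^++\varepsilon)N$ for $j<N$, where $\Lambda^+=\max(\Lambda,0)$. By Lemma 2, on the ball about $x$ of radius

$$\zeta=e^{-(\Lambda^++5\varepsilon)N}\tag{21}$$

the itinerary of length $N$ is constant and $S_N$ is within $2\varepsilon N$ of $\Lambda N$.

An orbit starting from $\mu_{k-1}h(y)$ first reaches the phase $k_*$ at a point $z_0=t\,h(y')$, where $y'\in I$ does not depend on $t$. Thus

$$\mathbb P_t\big(z_0\in\mathcal B(\varepsilon)\big)\le\frac{|\mathcal B(\varepsilon)|}{2\sigma h_0}.\tag{22}$$

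**Negative average.** Let $V$ be the set of the points $z_0$ of the $N$ critical orbits. It contains all critical values of $F$. By Eq. (22), with probability as close to one as we wish, $V$ avoids $\mathcal B(\varepsilon)$.

Then $|F'|\le e^{(\Lambda+2\varepsilon)N}$ on the $\zeta$-neighborhood $U$ of $V$. By Eq. (6), each point of $F(V)$ lies within $9e^{(\Lambda+2\varepsilon)N}$ of $V$, a distance much smaller than $\zeta$. So $F$ maps $U$ strictly into itself and contracts each of its finitely many components.

Every critical point therefore converges to a stable cycle in $U$, whose exponent per step is within $2\varepsilon$ of $\Lambda$. By F4, so does almost every orbit. This proves (b), and (a) for $\Lambda<0$.

**Positive average.** We first extend Eq. (20) to every fixed $K$, although the $\xi_n$ now repeat.

Starting from $\varepsilon_K=\varepsilon$, choose successively $c_q>0$ and $\varepsilon_{q-1}=\min[\varepsilon_q,c_q/(14K)]$. Here $c_q$ is such that $|\mathcal B(\varepsilon_q)|\le e^{-c_qN}$ with probability at least $1-\eta/(K+1)$.

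Put $z_q=F^q(z_0)$, and consider the values of $t$ for which $q$ is the first index with $z_q\in\mathcal B(\varepsilon_q)$. The case $q=0$ is Eq. (22). For $q\ge1$, Eq. (21) allows at most $e^{q(\Lambda+5\varepsilon_{q-1})N}$ itineraries in the first $q$ seasons.

For two such parameters with the same itinerary, Eq. (4) gives

$$z_{i+1}-z_{i+1}'=Q_i(z_i-z_i')+O(|t-t'|),\qquad|Q_i|\ge e^{(\Lambda-2\varepsilon_{q-1})N}.$$

The initial difference $h(y')(t-t')$ dominates, so that

$$|z_q-z_q'|\ge\tfrac12h_0|t-t'|\,e^{q(\Lambda-2\varepsilon_{q-1})N}.$$

These values of $t$ therefore have measure at most

$$\frac2{h_0}e^{7K\varepsilon_{q-1}N}|\mathcal B(\varepsilon_q)|\le\frac2{h_0}e^{-c_qN/2},$$

which is exponentially small compared with $\sigma$. Together with Lemma 5 for the initial segment, this shows that a deviation above $(K+2)\varepsilon N$ within $KN$ steps is exponentially unlikely. Equation (20) follows for every fixed $K$, on the set of $a_0$ under consideration.

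We now apply Lemma 3 with $M=N$. Equation (20) for $K_0$ seasons gives (H1) and fixes $c$. The lemma then supplies $K$ and $\delta$, and Eq. (20) for $K$ seasons gives (H2). Let $E$ be the set of $t$ for which both hold.

To check (H3), let $m_1<N$ be the age at which a critical orbit first reaches the phase $k_*$. By Eq. (4),

$$x_n-x_n'=(t-t')\,q_{m_1}\cdots q_{n-1}\Big(h(y')+\sum_{\substack{i\ge1\\ m_1+iN\le n}}\frac{b_{m_1+iN-1}}{q_{m_1}\cdots q_{m_1+iN-1}}\Big).$$

Each denominator has modulus at least $e^{i\Lambda N/4}$. For $m_1+iN\le KN$ this follows from (H2), and otherwise from the growth assumed in (H3). The bracket is therefore at least $h_0/2$. The product in front has modulus at least $4^{-N}e^{(S_n+S_n')/2}$, and (H3) follows.

Lemma 3 excludes a conditional probability of at most $e^{-N}/(2\sigma)$. For the remaining parameters, (C3) and the Borel–Cantelli lemma give (a).

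Conclusion (C1) is the Collet–Eckmann condition. By F4 it excludes stable and neutral cycles. No critical orbit hits $\frac12$, so all critical points of $F$ are quadratic. Such a map has an absolutely continuous invariant probability measure by Theorem 1 of Ref. [20]. This proves (c).

## VII. Dependence on the control parameters

It remains to prove (d). For unimodal maps, the accumulation of superstable cycles at chaotic parameters is treated in Ref. [21]. Here we must first show that the sum $\nu$ of Eq. (3), which measures the response to a change of $a_0$, does not vanish.

Fix a critical orbit and let $\nu'$ be the sum of the first $N$ terms of $\nu$. Given $a_0$, use $x_0,\dots,x_{N-1}$ as coordinates in place of the $N$ parameters, through $\mu_i=x_{i+1}/h(x_i)$. Fix $j<N$ and vary only $y=x_j$. Substitution in Eq. (3) gives

$$(1-2y)D_j\nu'=(1-2y)\big[h(x_{j-1})+c_1y\big]+c_2h(y)^2+c_3h(y),\tag{23}$$

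where $c_1,c_2,c_3$ do not depend on $y$. They come, respectively, from the terms of index less than $j$, equal to $j+1$ and greater than $j+1$.

The right side is a polynomial of degree at most four whose value at zero is at least $h_0$. By the Remez inequality, its modulus is below $w$ on a subset of $[0,1]$ of measure at most $Cw^{1/4}$.

The joint density of the $x_i$ is a product of transition densities. At most two of them involve $y$, and each is bounded by $C/\sigma$. Integrating first in $y$, we find

$$\mathbb P\big(|\nu'|\le e^{-S_j-\Lambda_0N/4}\big)\le C\sigma^{-2}e^{-\Lambda_0N/16}.$$

With probability tending to one, this event occurs for no birth time and no $j<N$.

Choose $j<N$ minimizing $S_j$. By (H2) and (C1), the terms of $\nu$ with index at least $N$ have total modulus at most $e^{-S_j-\Lambda_0N/2}$. Hence $\nu\ne0$ for every critical orbit.

Now fix such a system, so that constants may depend on $N$, and replace $a_0$ by $a_0+\tau$. Let $n$ run through a sequence given by (C2), and let $|\tau|\le\omega e^{-S_n}$ with $\omega$ small. Lemma 2 applies with $\gamma=O(\omega)$, and Eq. (18) gives

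$$x_n(\tau)-x_n(0)=\tau D_n\big[\nu+O(\omega)+o(1)\big].\tag{24}$$

Thus parameter intervals shrinking to $\tau=0$ are mapped over balls of a fixed radius $\omega'>0$ about $x_n(0)$.

We next select a critical orbit that can be made periodic. At $\tau=0$, every interval has a later image containing $\frac12$ in its interior. Otherwise all iterates would be monotone on some image of it, and the integral of $|D_n|$ there would be at most one. This contradicts (a) and Fatou's lemma.

Write $k\to k'$ if every neighborhood of $\frac12$, placed at phase $k$, has a later image at phase $k'$ containing $\frac12$ in its interior. The relation is transitive, and each of the finitely many phases has a successor. So $k\to k$ for some $k$.

Take the critical orbit born at $k+1$. Choose ages $n_i$ as in Eq. (24), congruent modulo $N$, such that $x_{n_i}(0)$ converges. Let $J$ be the open ball of radius $\omega'/2$ about the limit. Then $J$ contains an image of a small neighborhood of $\frac12$ placed at phase $k$.

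Since $k\to k$, that neighborhood covers $\frac12$ at phase $k$ at arbitrarily late times. Hence there are two points of $J$ which, after a fixed number $m$ of steps, arrive at phase $k$ on opposite sides of $\frac12$. This remains true for small $\tau$.

By Eq. (24), for large $i$ the point $x_{n_i}(\tau)$ takes both of these values at arbitrarily small $\tau$. At an intermediate value of $\tau$ we have $x_{n_i+m}(\tau)=\frac12$. The critical point has then returned to itself at its own phase, which gives a superstable cycle. This proves (d) and completes the proof of the theorem.

## VIII. Purely harmonic forcing near a period doubling

Part (a) is false in general for $\sigma=0$. The cause is the known delay of bifurcations under analytic forcing [22], and we include the short argument.

Let $a(\phi)=a_0+a_1\cos2\pi\phi$, with $a_1$ small and $3-a_1<a_0<3$. Near $x=2/3$, the equation $x-ah(x)=y$ has an analytic solution $x=\Psi(a,y)$ with $|\partial_y\Psi|\le1$. On the strip $|\operatorname{Im}\phi|\le\frac12$ define

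$$Z_0(\phi)=\Psi(a(\phi),0),\qquad Z_{l+1}(\phi)=\Psi\big(a(\phi),Z_l(\phi)-Z_l(\phi+1/N)\big).$$

The first difference $Z_1-Z_0$ is $O(1/N)$. By Cauchy's estimate, successive differences are halved if the half-width of the strip is reduced by $2/N$ at each step. After $\lfloor N/5\rfloor$ steps we obtain a real periodic curve $Z=1-1/a+O(1/N)$ that is invariant up to an error $O(2^{-N/5})$.

The slope along $Z$ is $2-a+O(1/N)$. Products of at most $N$ consecutive slopes are $O(e^{a_1N})$. The product over one season has modulus $e^{N\tilde\Lambda+O(1)}$, where

$$\tilde\Lambda=\int_0^1\log\big(a(\phi)-2\big)\,d\phi<0 .$$

For $a_1<(\log2)/10$, Lemma 2 shows that $F$ contracts the ball of radius $2^{-N/10}$ about $Z(0)$ into itself. There is thus a stable cycle whose exponent tends to $\tilde\Lambda$.

Now $\lambda(a)=\log(a-2)$ for $2<a<3$, whereas $\lambda(a)<0<\log(a-2)$ for $3<a<1+\sqrt6$. Hence $\tilde\Lambda>\Lambda$, and (a) fails on an open set of parameters and initial conditions.

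## IX. Conclusions

For long seasons and typical small errors in the forcing, the Lyapunov diagram of the logistic map is determined by the average (2). Where this average is negative, the motion is periodic with probability tending to one. Where it is positive, the motion is chaotic with probability tending to one, although the sweep crosses infinitely many periodic windows.

In the second region, stable cycles occupy a vanishing area but accumulate at all parameters outside a set of vanishing area. This gives a precise form to the dense embedding observed in Ref. [5]. At such a parameter, no finite precision in $a_0$ can rule out a stable cycle, while a parameter chosen at random is chaotic with high probability.

The theorem gives no rate of convergence and does not cover the level set $\Lambda=0$. The limiting diagram for an exact cosine, where delayed bifurcations must be taken into account, is not determined here.
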